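\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{open}{Open Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\dTV}{\mathrm{d_{TV}}}
\newcommand{\Hub}{\mathsf{Hub}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Hubs and the Poisson boundary of\\ preferential attachment graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what a Barab\'asi--Albert graph remembers about its past when each new vertex brings $m\geq2$ edges. The Poisson boundary of the chain of unlabelled graphs is the infinite graph with its vertices numbered by decreasing degree. Consequently, the subgraph induced by a bounded number of hubs distinguishes two seeds almost as well as the whole graph does. This solves, for $m\geq 2$, the boundary problem posed for trees by Curien, Duquesne, Kortchemski \& Manolescu. For attachment proportional to the degree plus $\delta$, we also find a phase transition at $\delta_c=-m(m-2)/(m-1)$. Above it, the isomorphism type of the infinite graph is already the entire boundary; at and below it, this type is deterministic. The proofs rest on a Liouville theorem for uniform linear extensions of partial orders.
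\end{abstract}

\section{Introduction}

In a network built by preferential attachment \cite{BA}, accidents of the first steps remain visible at all later times. Bubeck, Mossel \& R\'acz \cite{BMR} proposed to measure this persistence by growing the network from two different seeds and comparing the results in total variation. For trees, Curien, Duquesne, Kortchemski \& Manolescu \cite{CDKM} proved that distinct seeds with at least three vertices stay distinguishable. They also constructed a scaling limit, the Brownian looptree, which describes the vertices of large degree. Their paper ends by asking whether this limit holds \emph{all} the information that survives, that is, whether it is the Poisson boundary of the chain.

We solve the corresponding problem when each new vertex brings several edges. Throughout the paper,
$$m\geq 2\qquad\text{and}\qquad -m<\delta\leq\infty .$$
A \emph{seed} is a graph $S$ on $[n_0]=\{1,\dots,n_0\}$, possibly with loops and multiple edges, in which every vertex satisfies $\deg(v)+\delta>0$. Set $G_{n_0}=S$. To obtain $G_{n+1}$ from $G_n$, add the vertex $n+1$ and join it to $m$ \emph{parents} in $[n]$. The parents are drawn one after the other with probability proportional to $\deg(v)+\delta$, and the degrees are updated after each draw. This is the sequential model of \cite{BBCS}. The Barab\'asi--Albert graph is the case $\delta=0$, and $\delta=\infty$ stands for uniform attachment. We write $G=\bigcup_n G_n$ for the infinite graph, $\PP_S$ for its law, and $\Omega$ for the set of its possible values over all seeds. A superscript $(S)$ indicates the seed when needed.

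The observer sees $G_n$ only up to isomorphism, with no labels, no orientation and no marked seed. These isomorphism classes form a Markov chain. A function $h$ of the isomorphism class of a seed is \emph{harmonic} if $h(S)=\EE_S[h(G_{n_0+1})]$ for every $S$. Bounded harmonic functions correspond to bounded tail variables of the chain, and the Poisson boundary is the space that represents them. As in \cite{BMR}, set
$$d(S_1,S_2)=\lim_{n\to\infty}\dTV\big(G_n^{(S_1)},G_n^{(S_2)}\big),$$
where the two graphs are taken up to isomorphism.

\paragraph{The hubs.} Let $\chi=m/(2m+\delta)\in[0,1)$, and assume for now that $\delta<\infty$. The limits $W_v=\lim_n n^{-\chi}\deg_{G_n}(v)$ are almost surely positive and distinct, and they tend to $0$ as $v\to\infty$ (Lemma~\ref{lem:deg}). Let $G^{\downarrow}$ be the graph on $\N=\{1,2,\dots\}$ obtained by renumbering the vertices of $G$ in decreasing order of $W_v$. Similarly, let $\Hub_r(G_n)$ be the subgraph of $G_n$ induced by its $r$ vertices of largest degree, numbered by decreasing degree, with ties broken at random. Almost surely, $\Hub_r(G_n)$ equals the restriction of $G^\downarrow$ to $[r]$ for all large $n$. Our first result says that nothing else is remembered.

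\begin{theorem}\label{thm:hubs}
Let $\delta<\infty$. For every bounded harmonic function $h$ there is a bounded Borel function $\varphi$ such that, for every seed $S$,
$$h(G_n)\xrightarrow[n\to\infty]{\PP_S\text{-a.s.}}\varphi(G^\downarrow)\qquad\text{and}\qquad h(S)=\EE_S\big[\varphi(G^\downarrow)\big].$$
Conversely, the last formula defines a bounded harmonic function for every bounded Borel $\varphi$.
\end{theorem}

In other words, $G^\downarrow$ generates the tail $\sigma$-field of the unlabelled chain. This gives the analogue of the formula conjectured for trees in \cite[Eq.~(1)]{CDKM}.

\begin{corollary}\label{cor:tv}
Let $\delta<\infty$. For any two seeds,
$$d(S_1,S_2)=\dTV\big(G^{(S_1)\downarrow},G^{(S_2)\downarrow}\big)
=\lim_{r\to\infty}\lim_{n\to\infty}\dTV\big(\Hub_r(G_n^{(S_1)}),\Hub_r(G_n^{(S_2)})\big).$$
\end{corollary}

Thus a test that only reads the adjacency matrix of a fixed number of hubs comes arbitrarily close to the best possible test.

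Boundaries of growing trees have been computed by using their branching structure. See \cite{EGW} for chains that retain the birth order of siblings, and \cite{Zhang} for unlabelled rooted trees. The influence of the seed \cite{BEMR,MM} and the convergence of looptrees \cite{Sen} have also been extended to other tree models. For $m\geq2$ there is no decomposition into independent parts. Particular statistics are known to retain information on the root \cite{BH,BCL}, but we know of no earlier description of the tail $\sigma$-field.

\paragraph{The infinite graph.} All the degrees of $G$ are infinite, so an isomorphism of $G$ need not respect the ranking. Is the ranking needed? The answer changes abruptly at
$$\delta_c=-\frac{m(m-2)}{m-1}.$$
Note that $\delta>\delta_c$ if and only if $m(1-\chi)>1$. Call a function on $\Omega$ \emph{invariant} if it takes the same value on isomorphic graphs.

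\begin{theorem}\label{thm:bare}
\begin{enumerate}
\item[(i)] If $\delta_c<\delta\leq\infty$, then the conclusions of Theorem~\ref{thm:hubs} hold with $\varphi(G^\downarrow)$ replaced by $\varphi(G)$, where $\varphi$ is an invariant bounded Borel function. Moreover, $d(S_1,S_2)$ is the supremum of $|\PP_{S_1}(E)-\PP_{S_2}(E)|$ over invariant Borel sets $E\subset\Omega$.
\item[(ii)] If $\delta\leq\delta_c$, then for each seed the isomorphism type of $G$ is almost surely constant, although the tail $\sigma$-field is not trivial.
\end{enumerate}
\end{theorem}

So the bare infinite graph remembers either everything or nothing. Kleinberg \& Kleinberg \cite{KK} proved that the infinite Barab\'asi--Albert graph has a deterministic isomorphism type for $m=2$ but not for $m\geq3$. Part (ii) is an easy adaptation of their argument. The new statement is (i).

\paragraph{Linear extensions.} The difficulty in both theorems is that $G_n$ tells us \emph{which} vertices arrived before time $n$, whereas the limit objects give only rough estimates of arrival times. We have to show that this extra knowledge is useless.

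Order $D=\N\setminus[n_0]$ by writing $u\preccurlyeq v$ if $u=v$ or $u$ is an ancestor of $v$, and put $D_n=D\cap[n]$. A \emph{stem} is a finite down-set of $D$. For a finite poset $A$ with at least $k$ elements, let $\nu_k^A$ be the law of the first $k$ elements of a uniform linear extension of $A$. All linear extensions of $D_n$ are equally likely orders of arrival (Lemma~\ref{lem:relabel}; see also \cite{LMS}). Hence $\nu_k^{D_n}$ is the posterior law of the first $k$ new vertices, given the graph and its seed.

Following Brightwell \& Luczak \cite{BL}, an \emph{order-invariant measure} on $D$ is the law of a sequence $v_1,v_2,\dots$ of distinct elements with two properties. Each $\{v_1,\dots,v_n\}$ is a stem, and given this stem, $(v_1,\dots,v_n)$ is a uniform linear extension of it.

\begin{theorem}\label{thm:stems}
Fix a seed and $k\geq1$.
\begin{enumerate}
\item[(i)] For every $\eps\in(0,1)$,
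$$\max\big\{\dTV(\nu_k^A,\nu_k^{D_n}):\ A\subset D_n\text{ is a stem and }|A|\geq\eps n\big\}\xrightarrow[n\to\infty]{\PP}0 .$$
\item[(ii)] If $\delta>\delta_c$, then almost surely $\nu_k^A$ converges in total variation as $|A|\to\infty$, uniformly over all stems $A$, and $D$ carries exactly one order-invariant measure. If $\delta\leq\delta_c$, it almost surely carries infinitely many.
\end{enumerate}
\end{theorem}

By (i), an adversary who knows the whole history may delete $99\%$ of the vertices, provided that what remains is a stem, and the posterior computed from the remainder is still asymptotically correct. This is false for trees (Section~\ref{sec:comments}). Uniqueness of the order-invariant measure is known for posets in which each element is incomparable with a bounded number of others \cite{Bri,BL}. There is no such bound in $D$.

To prove (i), we undo the growth of two stems simultaneously, using an attractive Markov chain. The expected proportion of shared vertices can only increase. We show that it increases by a definite amount at each scale, as long as the two stems differ macroscopically and their differences have many common ancestors. The idea that opposite discrepancies destroy each other comes from Liggett's work on the exclusion process \cite{Lig}. Attractiveness is a form of Fishburn's inequality \cite{Fish}. This inequality was used in a similar way by Haqi \cite{Haqi}, and by Virtanen \cite{Vir} to couple nested down-sets.

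\paragraph*{Outline.} Section~\ref{sec:boundary} deduces Theorems~\ref{thm:hubs} and~\ref{thm:bare} and Corollary~\ref{cor:tv} from one statement about stems, Proposition~\ref{prop:key}. Section~\ref{sec:liouville} proves the Liouville theorem; it concerns general posets and can be read on its own. Section~\ref{sec:pa} applies it to preferential attachment and proves Theorem~\ref{thm:stems} and Proposition~\ref{prop:key}. Section~\ref{sec:comments} contains comments and open questions.

\section{Identification of the boundary}\label{sec:boundary}

Put $a=\chi/m$, and give the vertex $v$ of $G_n$ the \emph{weight}
$$\omega_n(v)=a\deg_{G_n}(v)+1-2\chi .$$
This equals $(\deg_{G_n}(v)+\delta)/(2m+\delta)$ if $\delta<\infty$, and $1$ if $\delta=\infty$. Parents are drawn proportionally to their weight. A new vertex has weight $1-\chi$, and each edge that it later receives adds $a$. The total weight $\Lambda_n$ of $G_n$ therefore satisfies $\Lambda_{n+1}=\Lambda_n+1$. We write $\F_n=\sigma(G_n)$ for the labelled filtration. Constants $C,c>0$ may depend on $m$, $\delta$ and $S$, and may change from line to line.

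\subsection{Degrees}

We need some moment bounds, which follow from martingales going back to M\'ori \cite{Mori}.

\begin{lemma}\label{lem:deg}
Let $\delta<\infty$, and set $M_v=\sup_n n^{-\chi}\omega_n(v)$ and $b=(m+\delta)/2$. Almost surely, the limits $W_v$ exist and are positive and distinct, and $M_v\to0$. Every $M_v$ has finite moments. For $v>n_0$ and $q\geq2$,
\begin{equation}\label{eq:moments}
\EE[M_v^q\mid\F_v]\leq C_q\,v^{-q\chi},\qquad \EE[W_v^{-b}]\leq C\,v^{b\chi}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $v$, and let $n_1=\max(v,n_0)$ and $x_n=\deg_{G_n}(v)+\delta=\omega_n(v)/a$. For real $q>-x_{n_1}$, the function $F_q(x)=\Gamma(x+q)/\Gamma(x)$ satisfies $F_q(x+1)=(1+q/x)F_q(x)$. Conditioning on one edge at a time shows that
$$F_q(x_n)\prod_{j=n_1}^{n-1}\prod_{i=0}^{m-1}\Big(1+\frac{qa}{\Lambda_j+ia}\Big)^{-1},\qquad n\geq n_1,$$
is a positive martingale. For fixed $q$, the double product is of order $(n_1/n)^{q\chi}$, uniformly in $n\geq n_1$, and it converges when multiplied by $n^{q\chi}$. Also $F_q(x)$ is of order $x^q$ for $x\geq x_{n_1}$, and $x_{n_1}=m+\delta$ when $v>n_0$.

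Taking $q=1$ gives the existence of $W_v$. For $q\geq2$, the martingale of index $q$ bounds the one of index $1$ in $L^q$, and Doob's inequality gives the moment bounds on $M_v$. Taking $q=-b$ and using Fatou's lemma gives the second bound in \eqref{eq:moments}, hence $W_v>0$. For a seed vertex, use a negative $q$ closer to $0$. Since $\sum_v\EE[M_v^q]<\infty$ for large $q$, we have $M_v\to0$.

Finally, observe the degrees of two vertices $u\neq v$ at the instants when one of them receives an edge. After adding $\delta$, they form a classical P\'olya urn. So $W_u/(W_u+W_v)$ is a mixture of Beta variables and has no atom.
\end{proof}

Since $M_v\to0$, the lemma also justifies the claim that $\Hub_r(G_n)$ is eventually the restriction of $G^\downarrow$ to $[r]$.

\subsection{Relabellings}

Let $\Omega_S$ be the set of graphs $H$ on $\N$ that induce $S$ on $[n_0]$, and in which every $u>n_0$ has no loop and exactly $m$ edges to smaller vertices. Then $\Omega=\bigcup_S\Omega_S$. We write $H_n$ for the restriction of $H$ to $[n]$, and $\pi H$ for its image under a permutation $\pi$ of $\N$. A permutation is \emph{finitary} if it moves finitely many points. The set $\Omega$ is stable under finitary permutations.

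\begin{lemma}\label{lem:relabel}
Fix $n\geq n_0$. Given $G$, renumber $D_n$ according to a uniform linear extension of $D_n$. The resulting graph again has law $\PP_S$.
\end{lemma}

\begin{proof}
Write $x^{(j)}=x(x+a)\cdots(x+(j-1)a)$. For $H\in\Omega_S$ and $N\geq n$, let $k_{uv}$ be the number of edges from $u>n_0$ to its parent $v$. Let $i_v=\sum_{u\leq N}k_{uv}$, and let $\omega^0(v)$ be the initial weight of $v$. Then
$$\PP_S(G_N=H_N)=\prod_{u=n_0+1}^N\frac{m!}{\prod_v k_{uv}!}\ \cdot\ \prod_{v=1}^N\omega^0(v)^{(i_v)}\ \cdot\ \prod_{j=n_0}^{N-1}\frac1{\Lambda_j^{(m)}}.$$
This is unchanged by renumbering along a linear extension. The random renumbering defines a symmetric kernel, so it preserves the law of $G_N$.
\end{proof}

The observer does not see which end of an edge is the parent. The next lemma shows that the bare graph determines this up to finitely many edges.

\begin{lemma}\label{lem:orient}
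Let $H\in\Omega_S$ and $H'\in\Omega_{S'}$, and let $f:H'\to H$ be an isomorphism.
\begin{enumerate}
\item[(i)] If $S=S'$ and $f$ fixes every vertex of the seed, then $f$ preserves the parent relation.
\item[(ii)] In general, there is a finitary $\pi$ such that $\pi H\in\Omega_{S'}$ and $\pi\circ f$ fixes every vertex of $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u\lhd v$ if $f^{-1}(u)<f^{-1}(v)$. Let $X$ be the image under $f$ of the vertices of $S'$, and choose $n\geq n_0$ with $X\subset[n]$. Call an edge $\{v,u\}$ of $H$ with $v<u$ \emph{reversed} if $u\lhd v$.

Suppose that some reversed edge has larger endpoint $u>n$. The vertex $u$ has exactly $m$ edges to earlier vertices for each of the orders $<$ and $\lhd$. The reversed edge is counted for $<$ but not for $\lhd$. So there is an edge $\{u,u'\}$ with $u'>u$ and $u'\lhd u$. This edge is reversed too, and $u'>n$. Iterating produces an infinite decreasing sequence for $\lhd$, which is impossible. Hence no edge with an endpoint beyond $n$ is reversed.

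Taking $n=n_0$ gives (i). For (ii), list $[n]$ in the order $\lhd$, followed by $n+1,n+2,\dots$. This list begins with $X$. Every later vertex has no loop and exactly $m$ edges to its predecessors in the list. Let $\pi$ send each vertex to its position in the list.
\end{proof}

\subsection{From stems to harmonic functions}

For $\delta<\infty$, let $U_r$ be the smallest stem that contains those of the $r$ vertices with largest $W_v$ that lie in $D$. Note that $|U_r|\geq r-n_0$.

\begin{proposition}\label{prop:key}
Fix a seed and $k\geq1$. The following quantities tend to $0$ in probability as $r\to\infty$:
\begin{enumerate}
\item[(i)] $\dTV(\nu_k^{U_r},\nu_k^{D_r})$, if $\delta<\infty$;
\item[(ii)] the supremum of $\dTV(\nu_k^{A},\nu_k^{D_r})$ over all stems $A$ with $|A|=r$, if $\delta>\delta_c$.
\end{enumerate}
\end{proposition}

The point is that $U_r$, and the family of stems of size $r$, are defined without reference to arrival times. We postpone the proof to Section~\ref{sec:pa} and first derive the main results.

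\begin{proof}[Proof of Theorem~\ref{thm:hubs} and of Theorem~\ref{thm:bare}~(i)]
We treat the two statements together. For Theorem~\ref{thm:hubs}, we restrict $\Omega$ to the graphs whose $W_v$ exist, are positive and distinct, and tend to $0$. This Borel set has full measure for every seed and is stable under finitary permutations. In that case, ``isomorphism'' means an isomorphism preserving the ranking by $W$. Finitary relabellings are isomorphisms in this sense.

Let $h$ be bounded and harmonic, and set $Z(H)=\limsup_n h(H_n)$. Then $Z(\pi H)=Z(H)$ for every finitary $\pi$. By martingale convergence, $h(G_n)\to Z$ almost surely and in $L^1$ under every $\PP_S$.

\smallskip
\emph{Step 1: a marked seed.} Fix $S$. For a stem $A$, let $h_k(A)$ be the average of $h$ over the subgraphs induced by $[n_0]\cup\{v_1,\dots,v_k\}$, where $(v_1,\dots,v_k)$ has law $\nu_k^A$. Lemma~\ref{lem:relabel}, the invariance of $Z$ and Jensen's inequality give, for $r\geq n_0+k$,
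$$\EE_S|h_k(D_r)-Z|\leq\EE_S|h(G_{n_0+k})-Z| .$$
The right-hand side tends to $0$ as $k\to\infty$.

Set $\psi_{k,r}=h_k(U_r)$ for Theorem~\ref{thm:hubs}, and $\psi_{k,r}=\sup_{|A|=r}h_k(A)$ for Theorem~\ref{thm:bare}. By Proposition~\ref{prop:key}, $\psi_{k,r}-h_k(D_r)\to0$ in probability as $r\to\infty$. So we can choose $k_i,r_i$ such that the function $\varphi_S=\limsup_i\psi_{k_i,r_i}$ on $\Omega_S$ equals $Z$ almost surely under $\PP_S$. By Lemma~\ref{lem:orient}~(i), $\varphi_S$ is preserved by every isomorphism that fixes the seed pointwise.

\smallskip
\emph{Step 2: forgetting the seed.} For $H\in\Omega$, set
$$\varphi(H)=\sup\{\varphi_S(\pi H):\ S\text{ a seed},\ \pi\text{ finitary},\ \pi H\in\Omega_S\}.$$
The supremum is over a nonempty countable set, so $\varphi$ is Borel and bounded. Suppose that $H'$ is isomorphic to $H$ and that $\pi'H'\in\Omega_S$. Lemma~\ref{lem:orient}~(ii) provides a finitary $\pi$ with $\pi H\in\Omega_S$, and an isomorphism from $\pi'H'$ to $\pi H$ that fixes the seed. Thus $\varphi_S(\pi H)=\varphi_S(\pi'H')$, and $\varphi$ is preserved by all isomorphisms.

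We claim that $\varphi=Z$ almost surely under every $\PP_{S_0}$. Fix $S$ and $\pi$, and choose $n$ larger than the sizes of $S_0$ and $S$ and than every point moved by $\pi$. Given $G_n$, the graph $\pi G$ has law $\PP_{\pi G_n}$. If $\pi G_n$ is not a possible value of $G_n$ under $\PP_S$, then $\pi G\notin\Omega_S$. Otherwise $\PP_{\pi G_n}$ is $\PP_S$ conditioned on an event of positive probability, so that $\varphi_S(\pi G)=Z(\pi G)=Z(G)$ almost surely. Taking the union over the countably many pairs $(S,\pi)$ proves the claim.

For Theorem~\ref{thm:hubs}, the function $\varphi$ is Borel and constant on the fibres of the Borel map $H\mapsto H^\downarrow$. By Blackwell's theorem \cite[Exercise~14.16]{Kec}, it is a Borel function of $H^\downarrow$.

\smallskip
\emph{Step 3: the converse.} If $\varphi$ is bounded, Borel and preserved by isomorphisms, then $\EE_S[\varphi]$ depends only on the isomorphism class of $S$. It is harmonic by the Markov property.

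It remains to compute $d$. For any Markov chain that moves through successive layers, it is shown in \cite[Section~4.2]{CDKM} that
\begin{equation}\label{eq:dual}
d(S_1,S_2)=\tfrac12\sup\big\{|h(S_1)-h(S_2)|:\ h\text{ harmonic},\ |h|\leq1\big\}.
\end{equation}
Here the layers are given by the number of vertices. Our construction gives $|\varphi|\leq1$ when $|h|\leq1$. So the right-hand side is the total variation distance between $\PP_{S_1}$ and $\PP_{S_2}$ on the sets preserved by isomorphisms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tv}]
The first equality follows from \eqref{eq:dual} and Theorem~\ref{thm:hubs}. The distance between the laws of two random graphs on $\N$ is the increasing limit of the distances between their restrictions to $[r]$. For $G^\downarrow$, this restriction is the eventual value of $\Hub_r(G_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bare}~(ii)]
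Here $\chi>0$ and $m(1-\chi)\leq1$. Fix a multiset $\{v_1,\dots,v_m\}$ of vertices. Given $\F_j$, it is the multiset of parents of $j+1$ with probability at least $\prod_i\omega_j(v_i)/(\Lambda_j+1)^m$. By Lemma~\ref{lem:deg}, this is of order $j^{-m(1-\chi)}$, which is not summable. By L\'evy's extension of the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:universal}
\text{every multiset of $m$ vertices is the multiset of parents of infinitely many vertices.}
\end{equation}

Any two graphs of $\Omega_S$ with this property are isomorphic. Indeed, give height $0$ to the seed, and give any other vertex one plus the largest height of its parents. The vertices of height $i+1$ split into countably infinite classes according to their parents. So the identity of $S$ extends to an isomorphism, one height at a time.

On the other hand, $\max_vW_v$ is the limit of $n^{-\chi}\max_v\deg_{G_n}(v)$, so it is a finite tail variable. With positive probability, vertex $1$ receives all the edges up to time $n$. On this event, the martingale of index $1$ in Lemma~\ref{lem:deg} gives $\EE[W_1\mid\F_n]\geq cn^{1-\chi}$. Hence $\max_vW_v$ is unbounded, and therefore not constant.
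\end{proof}

\section{A Liouville theorem for linear extensions}\label{sec:liouville}

Let $P$ be a finite poset. For $z\in P$ and $X\subset P$, write
$$\up z=\{v\in P:v\succcurlyeq z\},\qquad\dn X=\{z\in P:\up z\cap X\neq\emptyset\}.$$
For $\eps,\sigma\in(0,1)$ and $P\neq\emptyset$, set
$$\gamma_{\eps,\sigma}(P)=\min_{\substack{X,Y\subset P\\|X|,|Y|\geq\eps|P|}}\ \frac1{|P|}\sum_{z\in\dn X\cap\dn Y}\sigma^{|\up z|},$$
and set $\gamma_{\eps,\sigma}(\emptyset)=0$. This quantity is bounded below when any two large sets have linearly many common ancestors, each with a bounded number of descendants.

\begin{theorem}\label{thm:liouville}
Let $(P_n)_{n\geq 1}$ be random posets with $|P_n|=n$. Assume that:
\begin{enumerate}
\item[(a)] for $j\leq n$, the first $j$ elements of a uniform linear extension of $P_n$ form a poset distributed as $P_j$, up to isomorphism;
\item[(b)] for all $\eps,\sigma\in(0,1)$, we have $\lim_{c\to0}\limsup_{n\to\infty}\PP(\gamma_{\eps,\sigma}(P_n)<c)=0$.
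\end{enumerate}
Then, for all $k\geq1$ and $\eps\in(0,1)$, the maximum of $\dTV(\nu_k^A,\nu_k^{P_n})$ over down-sets $A$ of $P_n$ with $|A|\geq\eps n$ tends to $0$ in probability.
\end{theorem}

Write $e(A)$ for the number of linear extensions of a finite poset $A$. Its order polytope \cite{Sta} is
$$K(A)=\{t\in[0,1]^A:\ t_u\leq t_v\text{ whenever }u\preccurlyeq v\}.$$
Let $t^A$ be uniform on $K(A)$. The proof uses two classical correlation inequalities.
\begin{itemize}
\item \emph{Fishburn's inequality} \cite{Fish}. For down-sets $A,B$ of a finite poset,
$$\frac{e(A\cup B)}{|A\cup B|!}\cdot\frac{e(A\cap B)}{|A\cap B|!}\ \geq\ \frac{e(A)}{|A|!}\cdot\frac{e(B)}{|B|!}.$$
\item \emph{The FKG inequality} \cite{KR}. If a probability density $p$ on $[0,1]^A$ satisfies $p(t\vee t')p(t\wedge t')\geq p(t)p(t')$, then bounded nondecreasing functions are nonnegatively correlated under $p$. This applies to $t^A$, because $K(A)$ is stable under coordinatewise maxima and minima.
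\end{itemize}

\subsection{The pruning dynamics}

Sorting the coordinates of $t^A$ gives a uniform linear extension of $A$. It is independent of the sorted values, which are the order statistics of $|A|$ independent uniform variables. For $s\in(0,1]$, consider the down-set
$$A(s)=\{v\in A:t^A_v\leq s\}.$$
Its size is binomial with parameters $|A|$ and $s$. As $s$ decreases, the elements of $A$ are deleted in the reverse order of a uniform linear extension. In the time variable $-\log s$, this is a Markov chain. In state $A$, it deletes a maximal element $v$ at rate
$$\lambda_v(A)=|A|\,\frac{e(A\setminus\{v\})}{e(A)} .$$

Let $I\subset A$ be down-sets, and let $v\in I$ be maximal in $A$. Then $v$ is maximal in $I$. Fishburn's inequality, applied to $I$ and $A\setminus\{v\}$, reads $\lambda_v(I)\geq\lambda_v(A)$.

We can therefore run the chains from all the down-sets of $P$ at once. Give each $v\in P$ an independent Poisson process of unit intensity on $(0,\infty)^2$. At a point $(u,y)$ of this process, a chain in state $A$ deletes $v$ at time $u$ if $v$ is maximal in $A$ and $y\leq\lambda_v(A)$. We use this coupling from now on. It is Markov, chains that meet stay together, and
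\begin{equation}\label{eq:mono}
I\subset A\quad\Longrightarrow\quad I(s)\subset A(s)\ \text{ for all }s .
\end{equation}

\begin{lemma}\label{lem:couple}
Let $A,B$ be down-sets of $P$ with at least $k$ elements. If $R\geq2k$ and $s|A|\geq R$, then
$$\dTV(\nu_k^A,\nu_k^B)\leq\EE|A(s)\,\triangle\,B(s)|+4/R .$$
In particular, if $A\subset B$ and $|B\setminus A|\leq\eta|A|$, then $\dTV(\nu_k^A,\nu_k^B)\leq\eta R+4/R$ whenever $2k\leq R\leq|A|$.
\end{lemma}

\begin{proof}
If $A(s)=B(s)$ and this set has at least $k$ elements, then the last $k$ deletions of the two chains coincide. Chebyshev's inequality gives $\PP(|A(s)|<k)\leq4/R$. In the nested case, take $s=R/|A|$. By \eqref{eq:mono}, the expectation then equals $s|B\setminus A|$.
\end{proof}

\subsection{The gain from common ancestors}

By \eqref{eq:mono}, $A(s)\cap B(s)$ contains $(A\cap B)(s)$. Hence
\begin{equation}\label{eq:overlap}
\EE|A(s)\cap B(s)|\geq s\,|A\cap B| .
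\end{equation}
The heart of the proof is the following strict form of this inequality.

\begin{lemma}\label{lem:gain}
Let $A,B$ be down-sets of $P$, let $\sigma\in(0,1)$ and put $s=1-\sigma$. There are sets $X\subset A\setminus B$ and $Y\subset B\setminus A$, with $|X|\geq|A\setminus B|-3\sigma|A|$ and $|Y|\geq|B\setminus A|-3\sigma|B|$, such that
$$\EE|A(s)\cap B(s)|\ \geq\ s\,|A\cap B|+\frac13\sum_{z\in\dn X\cap\dn Y}\sigma^{|\up z|}.$$
\end{lemma}

\begin{proof}
Let $X=\{w\in A\setminus B:\PP(w\notin A(s))\leq1/3\}$, and define $Y$ symmetrically. Since $\sum_{w\in A}\PP(w\notin A(s))=\sigma|A|$, these sets have the stated sizes. Put $I=A\cap B$ and fix $z\in\dn X\cap\dn Y$. Note that $z\in I$. Choose $w\in X$ above $z$.

Given $t^A_w>s$, the restriction of $t^A$ to $I$ has a density on $K(I)$ proportional to
$$t\longmapsto\mathrm{Leb}\big\{t'\in[0,1]^{A\setminus I}:\ (t,t')\in K(A),\ t'_w>s\big\}.$$
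Because $I$ is a down-set, the coordinates of $t$ act only as lower bounds on those of $t'$. So this density is nonincreasing, and the FKG inequality gives
$$\PP(t_z^A>s\mid t_w^A>s)\leq\PP(t_z^I>s).$$
Since $t_z^A>s$ implies $t_w^A>s$, we obtain
$$\PP(z\notin A(s))\leq\PP(w\notin A(s))\,\PP(z\notin I(s))\leq\tfrac13\,\PP(z\notin I(s)).$$
The same bound holds for $B$. Consequently,
\begin{equation}\label{eq:fork}
\PP\big(z\in A(s)\cap B(s),\ z\notin I(s)\big)\geq\tfrac13\,\PP(z\notin I(s)).
\end{equation}

To bound the right-hand side, replace $t_v$ by $1-\sigma(1-t_v)$ for every $v\in\up z\cap I$, and leave the other coordinates unchanged. This map sends $K(I)$ injectively into $K(I)\cap\{t_z\geq s\}$, and its Jacobian is $\sigma^{|\up z\cap I|}$. Hence $\PP(z\notin I(s))\geq\sigma^{|\up z|}$. Now sum \eqref{eq:fork} over $z$, and use $I(s)\subset A(s)\cap B(s)$ together with $\EE|I(s)|=s|I|$.
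\end{proof}

\subsection{Contraction across scales}

The normalized overlap is at most $1$, so the gain of Lemma~\ref{lem:gain} cannot be substantial at many scales.

\begin{proposition}\label{prop:contract}
Fix $\eta,c\in(0,1)$. Let $\sigma=\eta/27$ and $s_j=(1-\sigma)^j$, and let $J>24/(c\eta)$ be an integer. The following holds for all $N$ large enough. Suppose that $P$ is a poset with $N$ elements and that
$$q(P):=\frac1J\sum_{j=0}^{J-1}\PP\big(\gamma_{\eta/9,\sigma}(P(s_j))<c\big)\ \leq\ \frac\eta6 .$$
Then $\EE|A(s)\setminus B(s)|\leq\eta sN$ for all $s\leq s_J$ and all down-sets $A,B$ of $P$ with $|A|=|B|$.
\end{proposition}

\begin{proof}
Set
$$\Delta(s)=\frac{\EE|A(s)\setminus B(s)|}{sN}=\frac{|A|}N-\frac{\EE|A(s)\cap B(s)|}{sN}\in[0,1].$$
By \eqref{eq:overlap} and the Markov property, $\Delta$ is nondecreasing in $s$. We assume that $\Delta(s_J)>\eta$ and derive a contradiction.

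Fix $j<J$. Write $A_j,B_j,P_j$ for the three chains at $s_j$, and put $N_j=s_jN$. Let $F$ be the event that each of $|A_j|$, $|B_j|$, $|P_j|$ is within $\eta N_j/8$ of its mean. By Chebyshev's inequality, $\PP(F^c)=o(1)$ as $N\to\infty$, uniformly in $P$, $A$ and $B$.

The variable $\xi=|A_j\setminus B_j|/N_j$ has mean larger than $\eta$. It is at most $|P_j|/N_j$, which is bounded in $L^2$ and is at most $9/8$ on $F$. Thus
$$\eta<\frac\eta2+\frac98\,\PP(F,\ \xi\geq\eta/2)+o(1).$$
So the event $F'=F\cap\{\xi\geq\eta/2\}$ has probability at least $\eta/3$ when $N$ is large.

On $F'$, the sizes of $A_j$ and $B_j$ differ by at most $\eta N_j/4$. Hence both $A_j\setminus B_j$ and $B_j\setminus A_j$ have at least $\eta N_j/4\geq(2\eta/9)|P_j|$ elements. Apply Lemma~\ref{lem:gain} to the down-sets $A_j,B_j$ of $P_j$. The sets $X$ and $Y$ then have at least $(2\eta/9-3\sigma)|P_j|=(\eta/9)|P_j|$ elements. If in addition $\gamma_{\eta/9,\sigma}(P_j)\geq c$, the gain in that lemma is at least $c|P_j|/3\geq cN_j/4$. By the Markov property,
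$$\Delta(s_j)-\Delta(s_{j+1})\geq\frac c4\Big(\frac\eta3-\PP\big(\gamma_{\eta/9,\sigma}(P_j)<c\big)\Big).$$
Summing over $j<J$ gives $1\geq cJ\eta/24$, contrary to the choice of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Fix $\eta\in(0,1)$ and $R\geq2k$. By (b), choose $c\in(0,1)$ such that
$$\limsup_{n\to\infty}\PP\big(\gamma_{\eta/9,\eta/27}(P_n)<c\big)\leq\eta^2,$$
and take $J$ as in Proposition~\ref{prop:contract}. By (a), $P_n(s_j)$ is distributed as $P_L$, where $L$ is an independent binomial variable with parameters $n$ and $s_j$. Hence $\EE[q(P_n)]\leq2\eta^2$ for large $n$. By Markov's inequality, $q(P_n)\leq\eta/6$ with probability at least $1-12\eta$.

Work on this event, and let $A,B$ be down-sets with $|A|=|B|\geq\eps n$. Put $s=R/(\eps n)$, which is less than $s_J$ for large $n$. The sets $A(s)\setminus B(s)$ and $B(s)\setminus A(s)$ have the same mean size. So Proposition~\ref{prop:contract} and Lemma~\ref{lem:couple} give
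$$\dTV(\nu_k^A,\nu_k^B)\leq2\eta R/\eps+4/R .$$
Now $\nu_k^{P_n}$ is an average of the measures $\nu_k^B$ over down-sets $B$ of size $|A|$. The same bound therefore holds for $\dTV(\nu_k^A,\nu_k^{P_n})$, simultaneously for all $A$. Let $n\to\infty$, then $\eta\to0$, and finally $R\to\infty$.
\end{proof}

\section{Stems of preferential attachment graphs}\label{sec:pa}

We return to the graphs $G_n$, grown from a fixed seed. In this section, a vertex counts among its own descendants.

\subsection{Descendants spread}

Fix a deterministic set $Z\subset D_t$. For $j\geq t$, let $Y_j$ be the total weight in $G_j$ of the descendants of $Z$, and put $w_j=Y_j/\Lambda_j$. If $\ell$ is the number of edges from $j+1$ to these descendants, then
$$Y_{j+1}-Y_j=a\ell+(1-\chi)\mathbf 1_{\{\ell\geq1\}}\in[0,1],\qquad\EE[\ell\mid\F_j]=mw_j .$$
Since $Y_{j+1}-Y_j\leq\ell$, we have $\EE[Y_{j+1}\mid\F_j]\leq(1+m/\Lambda_j)Y_j$. Every vertex of $D$ has weight at least $1-\chi$. Taking $Z=\{z\}$ and $t=z$, we get
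\begin{equation}\label{eq:desc}
\EE\big[\#\{u\leq n:u\succcurlyeq z\}\big]\leq C(n/z)^m\qquad(n_0<z\leq n).
\end{equation}

In the other direction, $\ell=0$ requires that the first \emph{two} edges miss the descendants of $Z$. When $\Lambda_j\geq1$, this has conditional probability at most $(1-w_j)(1-w_j/2)$. Therefore
\begin{equation}\label{eq:drift}
\EE[Y_{j+1}-Y_j\mid\F_j]\geq w_j\Big(1+\frac{(1-\chi)(1-w_j)}2\Big).
\end{equation}
This is where the assumption $m\geq2$ enters.

\begin{lemma}\label{lem:spread}
For every $\eta\in(0,1)$ there is an integer $K$ with the following property. Put $t=\lfloor n/K\rfloor$. With probability tending to $1$ as $n\to\infty$, for every $Z\subset D_t$ with $|Z|\geq t/5$, fewer than $\eta n$ vertices of $D_n$ fail to descend from $Z$.
\end{lemma}

\begin{proof}
Let $\theta=(1-\chi)\eta/3$. We show that, for a suitable $K$, all large $n$ and each fixed $Z$,
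\begin{equation}\label{eq:goal}
\PP(w_n\leq1-2\theta)\leq2e^{-t}.
\end{equation}
This suffices. There are at most $2^t$ sets $Z$, and when $w_n>1-2\theta$ the number of non-descendants in $D_n$ is at most $2\theta\Lambda_n/(1-\chi)<\eta n$.

Let $K_1=\lceil\theta^{-2}\rceil$ and $j_1=K_1t$. Take $K\geq K_1$, and let $\tau$ be the first $j\geq j_1$ with $w_j>1-\theta$. By \eqref{eq:drift}, $w_j$ is a submartingale. Its increment $(Y_{j+1}-Y_j-w_j)/\Lambda_{j+1}$ lies in an $\F_j$-measurable interval of length $1/\Lambda_{j+1}$, and $\sum_{j>j_1}\Lambda_j^{-2}\leq1/\Lambda_{j_1}$. The Azuma--Hoeffding inequality, applied after time $\tau$, gives
$$\PP(\tau\leq n,\ w_n\leq1-2\theta)\leq\exp(-2\theta^2\Lambda_{j_1})\leq e^{-t}.$$

It remains to bound $\PP(\tau>n)$. Put
$$\rho=(1-\chi)\theta/4,\qquad y=(1-\chi)t/5,\qquad p=\rho y-1 .$$
Then $Y_j\geq y$ for all $j\geq t$, and $p>0$ for large $t$. The variable $x=(Y_{j+1}-Y_j)/Y_j$ lies in $[0,1/y]$, so
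$$(1+x)^{-p}\leq1-px+p(p+1)x^2/2\leq1-p(1-\rho/2)x .$$
For $j_1\leq j<\tau$, inequality \eqref{eq:drift} gives $\EE[x\mid\F_j]\geq(1+2\rho)/\Lambda_j$. Since $(1+2\rho)(1-\rho/2)\geq1+\rho$, it follows that
$$\EE\big[(Y_{j+1}/Y_j)^{-p}\mid\F_j\big]\leq1-\frac{p(1+\rho)}{\Lambda_j}\leq\Big(\frac{\Lambda_{j+1}}{\Lambda_j}\Big)^{-p(1+\rho)}.$$
Hence $(\Lambda_j^{1+\rho}/Y_j)^p$, started at $j_1$ and stopped at $\tau$, is a supermartingale. As $Y_n\leq\Lambda_n$, we obtain
$$\PP(\tau>n)\leq\bigg[\frac{\Lambda_{j_1}}y\Big(\frac{\Lambda_{j_1}}{\Lambda_n}\Big)^{\rho}\bigg]^p .$$
When $n\to\infty$, the bracket tends to $5K_1(1-\chi)^{-1}(K_1/K)^\rho$, while $p/t$ tends to $\rho(1-\chi)/5$. So the right-hand side is at most $e^{-t}$ if $K$ is large enough. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stems}~(i)]
We apply Theorem~\ref{thm:liouville} to the posets $D_{n_0+n}$. Assumption (a) follows from Lemma~\ref{lem:relabel}. To check (b), fix $\eps,\sigma,\beta\in(0,1)$, and take $K$ and $t$ from Lemma~\ref{lem:spread} with $\eta=\eps/2$. Work on the event of that lemma, with $n$ large.

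If $X\subset D_n$ has at least $\eps|D_n|\geq\eta n$ elements, then $|D_t\setminus\dn X|<t/5$. Indeed, no element of $X$ descends from $D_t\setminus\dn X$. Next, by \eqref{eq:desc} and Markov's inequality, there is $L=L(K,\beta)$ such that, with probability at least $1-\beta$, at most $t/5$ vertices in $(t/5,t]$ have more than $L$ descendants in $D_n$.

On both events, for any two such sets $X$ and $Y$, at least $t/5$ vertices in $(t/5,t]$ belong to $\dn X\cap\dn Y$ and have at most $L$ descendants. So $\gamma_{\eps,\sigma}(D_n)\geq\sigma^L/(6K)$ with probability at least $1-\beta-o(1)$, which is (b).
\end{proof}

\subsection{Locating stems in time}

To apply Theorem~\ref{thm:stems}~(i) to the stems of Proposition~\ref{prop:key}, we need to know that nearly all their vertices are born by time $O(r)$.

\begin{lemma}\label{lem:hubtime}
Let $\delta<\infty$. For every $\eta>0$ there is an integer $K$ such that
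$$\limsup_{r\to\infty}\PP\big(|U_r\setminus[Kr]|>\eta r\big)\leq\eta .$$
\end{lemma}

\begin{proof}
Let $r\geq n_0$. By \eqref{eq:moments}, the expected number of $v\in(n_0,n_0+2r]$ with $W_v<\kappa r^{-\chi}$ is at most $C\kappa^br$. So we can fix $\kappa>0$ such that, with probability at least $1-\eta/2$, the $r$ largest values of $W$ are all at least $\kappa r^{-\chi}$. On this event, each $z\in U_r$ has a descendant $u$ with $W_u\geq\kappa r^{-\chi}$.

Choose $q$ with $q\chi=m+1$. The event $\{u\succcurlyeq z\}$ belongs to $\F_u$, and \eqref{eq:moments} gives
$$\PP(W_u\geq\kappa r^{-\chi}\mid\F_u)\leq C\kappa^{-q}(r/u)^{m+1}.$$
Sum over $u\in[2^iz,2^{i+1}z)$ by means of \eqref{eq:desc}, and then over $i\geq0$. The probability that $z$ has a descendant as above is at most
$$C\kappa^{-q}\sum_{i\geq0}2^{im}\Big(\frac r{2^iz}\Big)^{m+1}\leq C\kappa^{-q}(r/z)^{m+1}.$$
The expected number of such $z>Kr$ is therefore at most $C\kappa^{-q}K^{-m}r$. Markov's inequality concludes the proof.
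\end{proof}

Above the threshold, the same conclusion holds for all stems at once.

\begin{lemma}\label{lem:alltime}
Let $\delta>\delta_c$. For every $\eta>0$ there is an integer $K$ such that
$$\limsup_{r\to\infty}\PP\big(\text{some stem $A$ with $|A|=r$ has }|A\setminus[Kr]|>\eta r\big)\leq\eta .$$
\end{lemma}

\begin{proof}
Put $\mu=m(1-\chi)>1$. We first find $C_1\geq1$ such that, for all large $r$, the following event $E$ has probability at least $1-\eta$:
$$\text{for every $j\geq r$, any set of at most $r+n_0$ vertices has weight at most $C_1r^{1-\chi}j^\chi$ in $G_j$.}$$
This is immediate if $\chi=0$. Otherwise, choose $q\geq2$ with $q\chi>1$. By H\"older's inequality, the weight of such a set, divided by $j^\chi$, is at most
$$\sum_{v\leq r}M_v+(r+n_0)^{1-1/q}\Big(\sum_{v>r}M_v^q\Big)^{1/q}.$$
This variable has mean at most $Cr^{1-\chi}$ by Lemma~\ref{lem:deg}, and Markov's inequality provides $C_1$.

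Fix a deterministic set $A\subset D$ with $|A|=r$, and let $u\in A$ with $u>r$. Suppose that the bound defining $E$ holds at time $j=u-1$. Then, given $\F_{u-1}$, the probability that all the parents of $u$ lie in $[n_0]\cup A$ is at most
$$\Big(\frac{C_1r^{1-\chi}u^\chi+1}{\Lambda_{u-1}}\Big)^m\leq C_2(r/u)^\mu=:p_u .$$
By successive conditioning, $\PP(E,\ A\text{ is a stem})\leq\prod_{u\in A,\,u>r}p_u$.

Now sum over the sets $A$ with more than $\eta r$ elements beyond $Kr$. For any $x\geq1$, the sum is at most
$$x^{-\eta r}\,2^r\prod_{r<u\leq Kr}(1+p_u)\prod_{u>Kr}(1+xp_u)\ \leq\ x^{-\eta r}\,2^r\exp\big(C_3r(1+xK^{1-\mu})\big),$$
where $C_3=C_2/(\mu-1)$. With $x=K^{\mu-1}$, this equals $\big(2e^{2C_3}K^{-(\mu-1)\eta}\big)^r$. It tends to $0$ if $K$ is large enough.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $\eta\in(0,1/4)$ and $R\geq2k$. In case (i), let $A=U_r$. In case (ii), let $A$ be any stem of size $r$. Take $K$ from Lemma~\ref{lem:hubtime} or Lemma~\ref{lem:alltime}, respectively. For large $r$, outside an event of probability $2\eta$ that does not depend on $A$, we have $|A\setminus[Kr]|\leq\eta r$.

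The set $A'=A\cap[Kr]$ is then a stem with $|A'|\geq r/2$ and $|A\setminus A'|\leq2\eta|A'|$. Lemma~\ref{lem:couple} gives
$$\dTV(\nu_k^A,\nu_k^{A'})\leq2\eta R+4/R .$$
Both $A'$ and $D_r$ are stems of $D_{Kr}$ with at least $r/2$ elements. By Theorem~\ref{thm:stems}~(i), $\dTV(\nu_k^{A'},\nu_k^{D_r})\to0$ in probability, uniformly in $A$. Let $r\to\infty$, then $\eta\to0$, and finally $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stems}~(ii)]
Let $\delta>\delta_c$, and let $\kappa_r$ be the diameter in total variation of the set $\{\nu_k^A:|A|\geq r\}$. Each of these measures is an average of measures $\nu_k^B$ with $|B|=r$. So $\kappa_r\to0$ in probability by Proposition~\ref{prop:key}~(ii). Since $\kappa_r$ is nonincreasing, the convergence is almost sure.

Thus $\nu_k^A$ converges in total variation to a probability measure $\nu_k$, uniformly as $|A|\to\infty$. The measures $\nu_k$ are consistent and define an order-invariant measure. Under any order-invariant measure, the law of the first $k$ elements is an average of the $\nu_k^A$ over stems of size $r$, for every $r\geq k$. It therefore equals $\nu_k$.

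Now let $\delta\leq\delta_c$. By \eqref{eq:universal}, there are infinitely many sequences $v_1,v_2,\dots$ in $D$ such that all the parents of $v_1$ are equal to $1$, and all the parents of $v_{i+1}$ are equal to $v_i$. The point mass on any such sequence is order-invariant.
\end{proof}

\section{Comments and open questions}\label{sec:comments}

\subsection{Trees}

Our results do not cover $m=1$, so they do not address the question of \cite{CDKM} about the looptree itself. The mechanism is different there. For a stem $A$ of a tree and a minimal element $x$, the hook length formula shows that $\nu_1^A(x)$ is the proportion of $A$ that descends from $x$. Deleting these descendants removes a proportion of the vertices that stays bounded away from $0$ and $1$, and it changes $\nu_1^A$ by a nonvanishing amount. So Theorem~\ref{thm:stems}~(i) fails. For $m\geq2$, the descendants of a vertex instead invade the graph, because of the positive drift in \eqref{eq:drift}.

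\subsection{Other attachment rules}

Theorem~\ref{thm:liouville} applies to any growth model with uniformly distributed histories and enough common ancestors. Histories are no longer exactly uniform if the parents are drawn independently, or without replacement, or according to a nonlinear function of the degree. We expect the conclusions to persist.

\begin{conjecture}
Theorems~\ref{thm:hubs} and~\ref{thm:bare} hold when the $m$ parents are drawn independently or without replacement. For attachment proportional to $\deg(v)^\alpha$, with $0<\alpha<1$ and $m\geq2$, the isomorphism type of the infinite graph is the Poisson boundary.
\end{conjecture}

Finally, the gain in Lemma~\ref{lem:gain} is exponentially small in the number of descendants, and our proof yields no useful rate of convergence.

\begin{open}
How many hubs are needed in Corollary~\ref{cor:tv} to approximate $d(S_1,S_2)$ within $\eps$? Is a polynomial in $1/\eps$ enough?
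\end{open}

\end{document}
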